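# Electrons with capillary attraction and the cluster formation on a liquid helium surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electrons on liquid helium that repel by the Coulomb law and attract through the deformation of the surface. No shape or symmetry of a cluster is assumed. We prove that a self-bound cluster exists exactly when the pressing field reaches a critical value. This cluster is unique and circular, and its radius and profile are given by a one-dimensional eigenvalue problem. Just below the critical field, a layer of fixed mean density splits into clusters. We find the leading asymptotics of its energy and of the mean number of electrons per cluster. Above the critical field we obtain the temperature of the transition to the cluster state from the $N$-particle partition function.

**Key words:** statistical mechanics, competing interactions, clusters, many-electron dimples

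## 1. Introduction

Krasnoholovets and Lev [1] estimated three characteristics of clusters in systems with attraction and repulsion: the size, the number of particles and the transition temperature. Their first example was electrons on liquid helium. They postulated a spherical cluster of constant density, represented the attraction by a quadratic law, and minimized an approximate action. The concentration inside the cluster remained an input.

The flat charged surface becomes unstable in a strong pressing field [2], and a lattice of many-electron dimples is then observed [3]. Isolated dimples and their lattices were calculated in Refs. [4,5]; see also the review [6] and the statistical treatment [7]. The picture of a lattice that gives way to separate dimples as the field grows comes from this literature. It rests on trial profiles, assumed symmetry or expansions near the instability.

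Rigorous proofs of uniqueness and symmetry for competing interactions usually use convexity of the energy [8,9]. That is not available here. The potential is repulsive at both short and long distances, and its Fourier transform is negative on a ring.

In the present work we determine the three characteristics for this system, with the actual capillary attraction. Let $A$ be the dimensionless square of the field. The flat layer becomes unstable at $A=2$. We show that there is a second threshold $A_*$, with $2.38<A_*<2.65$, and we obtain:

i) for every $A\ge A_*$, the unique cluster of least energy among all charge distributions;

ii) as $A\uparrow A_*$, the mean number of electrons per cluster, which diverges as $(A_*-A)^{-2}$, with its exact coefficient;

iii) for $A>A_*$, the transition temperature in the limit of many electrons and a large vessel.

To our knowledge, none of these statements has been proved before.

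Several tools are borrowed. Carrillo and Shu [10] decomposed planar interaction energies over directions. Cutting arguments of the kind used in Section 4.2 come from the liquid drop model [11]. The splitting of a dilute energy into a droplet part and a point-charge part also appears there, most recently in [12]. The sharp coefficient in ii) uses the recently established Fourier bounds for the triangular lattice [13,14]. The balance of energy and entropy in iii) is familiar from self-gravitating gases [15]. The main new step is the solution of the projected problem in Section 3. Its kernel is not monotone, so rearrangement inequalities do not apply.

## 2. Model system with interaction. The principle of projection

Let a field $E$ press electrons against deep helium with surface tension $\sigma$ and capillary length $1/\kappa$. For small slopes, an electron density $n$ displaces the surface by $\xi$, where $\sigma(-\Delta+\kappa^2)\xi=-eEn$ in Gaussian units. We eliminate $\xi$ and measure lengths in $1/\kappa$ and energies in $e^2\kappa$. This gives the usual model of a weakly charged surface [4,7]:

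$$
\mathcal H=\sum_{i<j}W_A(x_i-x_j),\qquad W_A=u-Av,\qquad u=\frac1r,\quad v=K_0(r),\quad A=\frac{E^2}{2\pi\sigma\kappa}.\tag{1}
$$

Here $K_0$ is the Macdonald function. All results below concern the potential (1).

For a kernel $V$ and a positive measure $n$, write $V[n]=\iint V(x-y)\,dn(x)\,dn(y)$. The mean-field energy of $N$ electrons distributed according to a probability measure $n$ is $\frac12N^2W_A[n]$. Since $W_A\ge u/2-\text{const}$, it is finite exactly when $u[n]<\infty$.

Let $f_\theta$ be the projection of $n$ on the line with direction $\theta$. Its Fourier transform is the restriction of $\hat n$ to that line. We have $\hat u=2\pi/|k|$ and $\hat v=2\pi/(1+k^2)$. Parseval's formula in polar coordinates therefore gives

$$
W_A[n]=\int_0^\pi q(f_\theta)\,d\theta,\qquad q(f)=\|f\|^2-A\langle f,w*f\rangle,\qquad \hat w(k)=\frac{|k|}{1+k^2}.\tag{2}
$$

The norm and scalar product are those of $L^2(\mathbb R)$. If $u[n]<\infty$, then $f_\theta\in L^2$ for almost every $\theta$.

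The kernel $w$ is even. For $s>0$ put $G(s)=\int_0^sw$ and $J(s)=\int_0^sG$. In terms of exponential integrals and Euler's constant $\gamma$,

$$
w=\frac{e^sE_1(s)-e^{-s}\mathrm{Ei}(s)}{2\pi},\qquad
G=\frac{e^sE_1(s)+e^{-s}\mathrm{Ei}(s)}{2\pi},\qquad
J=w+\frac{\gamma+\ln s}{\pi}.\tag{3}
$$

Thus $w$ has a logarithmic singularity at zero and decays as $s^{-2}$, so $w\in L^1\cap L^2$. Also $G(\infty)=0$, and

$$
w'=G-\frac1{\pi s},\qquad w''=w+\frac1{\pi s^2}.\tag{4}
$$

We need the following tabulated values [16].

| $s$ | $0.9$ | $1.5$ | $3$ |
|---|---|---|---|
| $e^{-s}\mathrm{Ei}(s)$ | 0.65979 | 0.73662 | 0.49458 |
| $e^{s}E_1(s)$ | 0.63995 | 0.44826 | 0.26208 |

They give $w(3/2)<0$, $w'(3/2)<0$, and

$$
\tfrac13\big[8J(3/2)-2J(3)\big]>\frac{1.19}{\pi}>2G(3/2).\tag{5}
$$

Multiplied by $\pi$, the outer members are $1.196\ldots$ and $1.184\ldots$.

By (4), both $w$ and $-w'$ satisfy $y''>y$ on $(0,\infty)$, so neither has a positive local maximum. Both vanish at infinity. Their signs at $3/2$ then imply

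$$
w'<0\ \text{ on }(0,3/2],\qquad w\le0\ \text{ on }[3/2,\infty).\tag{6}
$$

For $c\le3/2$, the function $y(t)=w(c-t)-w(c+t)$ satisfies $y(0)=0$, $y'(0)>0$ and $y''>y$ on $(0,c)$. Hence

$$
w(c-t)>w(c+t)\qquad(0<t<c\le3/2).\tag{7}
$$

Finally, we recall the concentration-compactness principle [17,18]. Every sequence of probability measures $\mu_j$ on $\mathbb R^d$ has a subsequence with the following property. There are measures $\nu_l$ with masses $\alpha_1\ge\alpha_2\ge\dots$, $\sum\alpha_l\le1$, which are vague limits of mutually diverging translates of $\mu_j$, and

$$
V[\mu_j]\to\sum_lV[\nu_l]\tag{8}
$$

for every continuous kernel $V$ vanishing at infinity. We call the $\nu_l$ profiles.

## 3. Projected density and the selection of states

Define

$$
m=m(A)=\inf\Big\{q(f):f\ge0,\ \int f=1\Big\},\qquad
\frac1{A_*}=\sup_{f\ge0}\frac{\langle f,w*f\rangle}{\|f\|^2}.\tag{9}
$$

Spreading $f$ out shows that $m\le0$. Clearly $m<0$ exactly when $A>A_*$. For $A<A_*$ we have $q(f)\ge(1-A/A_*)\|f\|^2>0$, so there is no minimizer.

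**Existence for $A>A_*$.** Cut $\hat w$ at $|k|=K$. This splits $w$ into a continuous kernel vanishing at infinity and a convolution operator of norm at most $1/K$. For normalized $f\geq 0$ it follows that

$$
q(f)\ge(1-A/K)\|f\|^2-C_K.\tag{10}
$$

A minimizing sequence $f_j$ is therefore bounded in $L^2$. Its profiles have densities $g_l$ with $\sum\|g_l\|^2\le\liminf\|f_j\|^2$. The same splitting, with $K\to\infty$, extends (8) to $w$. Thus $m\ge\sum q(g_l)\ge m\sum\alpha_l^2$. Since $m<0$, there is a single profile of mass one, and it is a minimizer.

**Conditions of a minimum.** Now let $f$ be any minimizer, with $A\ge A_*$. The quadratic form $Q(g)=q(g)-m(\int g)^2$ is nonnegative for $g\ge0$ and vanishes at $f$. Its first variation gives

$$
f=(m+A\,w*f)_+.\tag{11}
$$

Since $|k|\hat w\le1$, we have $f\in H^1$. The set $\Omega=\{f>0\}$ is open, and it is bounded if $m<0$. On $\Omega$ we have $f'=A\,w*f'$ almost everywhere.

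If $\varphi$ is bounded and compactly supported in $\Omega$, then $Q(f+t\varphi)=t^2Q(\varphi)\geq 0$ for small $t$. By approximation,

$$
Q(\varphi)\ge0\quad\text{for every }\varphi\in L^2\text{ vanishing outside }\Omega.\tag{12}
$$

When $m=0$, we read $Q$ as $q$.

**The set $\Omega$ is an interval.** Suppose that $f(c)=0$ and that $\Omega$ has points on both sides of $c$. Split $f=f_1+f_2$ at $c$. Both parts belong to $H^1$.

For the associated bilinear forms, (11) gives $Q(f_1,f)=0$ and $q(f_1',f')=0$. Apply (12) to $f_1$ and to $f_1'$, noting that $\int f_1'=0$ when $m<0$. We obtain

$$
0\le Q(f_1)=A\langle f_1,w*f_2\rangle+m\int f_1\int f_2,\qquad
0\le q(f_1')=A\langle f_1',w*f_2'\rangle .
$$

Since $m\le0$, both scalar products are nonnegative. But $(1+k^2)\hat w=|k|$, and $f_1f_2=0$. Their sum is therefore

$$
\big\langle f_1,(-\partial^2)^{1/2}f_2\big\rangle=-\frac1\pi\iint\frac{f_1(s)f_2(t)}{(s-t)^2}\,ds\,dt<0.\tag{13}
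$$

This is a contradiction. Hence $\Omega=(a,b)$, possibly with infinite ends.

**The interval is shorter than 3.** Integrating (11) over $\Omega$ and using $m\le0$ gives

$$
\frac1A\le\int_\Omega f(s)\big[G(s-a)+G(b-s)\big]\,ds.\tag{14}
$$

Suppose that $b-a\ge3$. We claim that $G(x)+G(y)\le2G(3/2)$ whenever $x+y\ge3$. If $x,y\ge3/2$, this follows from (6). If $x<3/2$, then (6) gives $G(y)\le G(3-x)$, and (7) shows that $G(x)+G(3-x)$ increases up to $x=3/2$. So (14) yields $1/A\le2G(3/2)$.

On the other hand, take $\varphi=1$ on one half of a subinterval of length 3, and $\varphi=-1$ on the other half. Then $\int\varphi=0$, $\|\varphi\|^2=3$ and $\langle\varphi,w*\varphi\rangle=8J(3/2)-2J(3)$. By (12),

$$
1/A\ge\tfrac13\big[8J(3/2)-2J(3)\big].
$$

The two bounds contradict (5). After a translation, $\Omega=(-R,R)$ with $R<3/2$.

**The profile.** On odd functions in $(-R,R)$, convolution with $w$ acts as the operator

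$$
(T_R\varphi)(s)=\int_0^R\big[w(s-t)-w(s+t)\big]\varphi(t)\,dt,\qquad 0<s<R.\tag{15}
$$

It is compact and symmetric. For $R\le3/2$ its kernel is strictly positive by (7).

By the Perron–Frobenius theorem, its largest eigenvalue $\lambda(R)$ is simple and has a positive eigenfunction $\varphi_R$. The eigenvalue equation shows that $\varphi_R$ is continuous and that $\varphi_R(R)>0$. Also $\lambda$ increases strictly with $R$. Indeed, $\varphi_R$ extended by zero is a trial function on any longer interval, and it is not the positive eigenfunction there.

Odd functions have zero integral, so (12) gives $\lambda(R)\le1/A$. By (11), the odd part $f_o$ of $f$ satisfies $f_o=AT_Rf_o$. It is therefore a multiple of $\varphi_R$. Since $f_o(R)=0$, that multiple is zero, and $f$ is even.

Then $f'$ is odd, nonzero, and satisfies $f'=AT_Rf'$. Consequently

$$
\lambda(R)=\frac1A,\qquad f(s)=f_A(s):=\frac{\int_{|s|}^R\varphi_R(t)\,dt}{2\int_0^Rt\,\varphi_R(t)\,dt}\quad(|s|<R).\tag{16}
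$$

The first equation fixes $R$, and the second fixes $f$. The minimizer is thus unique up to translation.

**The threshold.** As $A\downarrow A_*$, the functions $f_A$ are supported in $[-3/2,3/2]$ and are bounded in $L^2$ by (10). A weak limit has mass one and satisfies $q\le0$ at $A=A_*$. So a minimizer exists at the threshold too, and it is given by (16).

By (6), $G$ is concave on $(0,3/2]$ and nonincreasing beyond. Its tangent at $0.9$ gives

$$
\max G\le G(0.9)+0.9|w(0.9)|<0.659/\pi .
$$

Then (14) gives $A_*>2.38$. In the other direction, insert the Gaussian with $\hat f=e^{-k^2/8}$ into (9). This gives $1/A_*\ge e^{1/4}E_1(1/4)/(2\sqrt\pi)>0.378$. Hence

$$
2.38<A_*<2.65.\tag{17}
$$

## 4. Clusters on the helium surface

### 4.1. *Size and shape of a cluster*

Formula (2) gives $W_A[n]\ge\pi m(A)$ for every probability measure $n$. To attain this bound, we need a positive planar density all of whose projections equal $f_A$.

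The density $1/(\pi\sqrt{t^2-r^2})$ on the disc $r<t$ projects to the indicator of $(-t,t)$. By (16), $f_A$ is a positive mixture of such indicators. The required density is therefore

$$
n_A(r)=\frac1{2\pi\int_0^Rt\,\varphi_R(t)\,dt}\int_r^R\frac{\varphi_R(t)\,dt}{\sqrt{t^2-r^2}}\quad(r<R),\tag{18}
$$

with $n_A=0$ for $r\ge R$.

Conversely, let $n$ attain the bound. Then almost every $f_\theta$ is a translate of $f_A$. Two such directions show that $n$ has compact support. Place its centre of mass at the origin. Then $f_\theta=f_A$ for almost every $\theta$, so $\hat n=\hat n_A$. For $A<A_*$, formula (2) shows that $W_A[n]>0$ always, while spreading $n$ out makes the energy tend to zero.

**Result 1.** *The energy $W_A[n]$ has a minimizer among probability measures on the plane if and only if $A\ge A_*$. The minimizer is unique up to translation and is the radial density (18). Its support is a disc whose radius is the only root of $\lambda(R)=1/A$ in $(0,3/2)$. The minimum is zero at $A=A_*$ and negative for $A>A_*$.*

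The radius thus decreases strictly with the field and does not depend on the number of electrons.

Take $\sigma=0.36$ dyn/cm and a helium density of $0.145$ g/cm³. Then $1/\kappa\approx0.50$ mm, and $A=2$ corresponds to $2.84$ kV/cm. The threshold $A_*$ lies between $3.1$ and $3.3$ kV/cm, and the radius is always below $0.76$ mm. Near the threshold, the small-slope model applies for $N\ll2\pi\sigma/(\kappa eE)\approx2\times10^7$.

Below we write $n_*=n_{A_*}$ and $v_*=v[n_*]$.

### 4.2. *Number of electrons in a cluster*

Consider an infinite layer with a neutralizing background. Its energy is quadratic in the density, so we normalize the mean density to one. Let $n$ be a positive measure, periodic with respect to an arbitrary lattice, with Fourier coefficients $n_k$ and $n_0=1$. Put

$$
\langle V\rangle=\frac1{|\text{cell}|}\int_{\text{cell}}dn(x)\int_{\mathbb R^2}V(x-y)\,dn(y),\qquad
\mathcal U=\sum_{k\ne0}\frac{2\pi}{|k|}|n_k|^2 .
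$$

We consider measures with $\mathcal U<\infty$. Twice the energy per unit area is

$$
\mathcal E_A=\sum_{k\ne0}\hat W_A(k)|n_k|^2=\mathcal U-A\langle v\rangle+2\pi A.\tag{19}
$$

For $A\le2$ we have $\hat W_A\ge0$, so the uniform layer is a ground state. For $A>2$ the density $1+\cos x_1$ has lower energy. We now determine the infimum of (19) over all periods and all densities when $\delta=A_*-A$ is small.

**A trial state.** Let $\triangle$ be the triangular lattice of density one. Put $g_\alpha=e^{-\pi\alpha r^2}$ and $\Theta(\alpha)=\sum_{p\in\triangle}g_\alpha(p)$. We use the representations

$$
\frac1r=\int_0^\infty g_\alpha\frac{d\alpha}{\sqrt\alpha},\qquad
\mathcal U=\int_0^\infty\Big(\langle g_\alpha\rangle-\frac1\alpha\Big)\frac{d\alpha}{\sqrt\alpha}.\tag{20}
$$

The Madelung constant of $\triangle$ is [19]

$$
M=\int_0^\infty\Big(1+\frac1\alpha-\Theta(\alpha)\Big)\frac{d\alpha}{\sqrt\alpha}=3.92103\ldots\tag{21}
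$$

By (20), the neutralized Coulomb potential of unit charges on $\triangle$ is $1/r-M+o(1)$ near a site.

Place a copy of $Xn_*$ at each site of $\sqrt X\,\triangle$. By scaling, $\mathcal U=Xu[n_*]-M\sqrt X(1+o(1))$ as $X\to\infty$. Also $\langle v\rangle\ge Xv_*$ and $u[n_*]=A_*v_*$. Therefore

$$
\mathcal E_A\le\delta v_*X-M\sqrt X\,(1+o(1)).\tag{22}
$$

For $\delta\le0$, the energy is unbounded below. For small $\delta>0$, the optimal cell area and the resulting bound are

$$
X_\delta=\Big(\frac M{2v_*\delta}\Big)^2,\qquad
\inf\mathcal E_A\le-\frac{M^2}{4v_*\delta}(1+o(1)).\tag{23}
$$

The matching lower bound must allow unequal clusters, other shapes, and charge lying between clusters. It follows from two inequalities.

**First inequality: the long range.** For every $\varepsilon>0$ and every $n$,

$$
\mathcal U\ge\big\langle(u-\varepsilon)_+\big\rangle-\frac{M^2}{4\varepsilon}.\tag{24}
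$$

Here we use the sharpness of the Cohn–Kumar bound for planar Gaussians, conjectured in [13] and established in the preprint [14]. It states that for each $\alpha>0$,

$$
\sup\big\{\hat h(0)-h(0):h\text{ radial Schwartz},\ h\le g_\alpha,\ \hat h\ge0\big\}=\Theta(\alpha)-1.\tag{25}
$$

Any such $h$ satisfies $h\le\min(g_\alpha,h(0))$ and $0\le h(0)\le1$. Moreover, $\langle h\rangle=\sum_k\hat h(k)|n_k|^2\ge\hat h(0)$. Passing to the limit along a maximizing sequence, we find $z\in[0,1]$ such that

$$
\langle\min(g_\alpha,z)\rangle\ge z+\Theta(\alpha)-1\quad\text{for all }n.\tag{26}
$$

The pairs $(\alpha,z)$ satisfying (26) form a closed set. Hence the smallest admissible $z=z(\alpha)$ is measurable. It is positive, and the uniform density shows that $z\le1+1/\alpha-\Theta$. Thus $z_0=\int z(\alpha)\alpha^{-1/2}d\alpha$ lies in $(0,M]$.

Write $g_\alpha=(g_\alpha-z)_++\min(g_\alpha,z)$ in (20) and apply (26). An integral of positive parts is at least the positive part of the integral, so

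$$
\mathcal U\ge\langle(u-z_0)_+\rangle-(M-z_0).
$$

Rescaling lengths by a factor $\ell$ gives

$$
\mathcal U\ge\langle(u-z_0/\ell)_+\rangle-\ell(M-z_0).
$$

Choose $\ell=z_0/\varepsilon$ and use $z_0(M-z_0)\le M^2/4$. This proves (24).

Without (25), one can simply discard the nonnegative part $\alpha<1$ of the integral for $\mathcal U$ in (20). That gives $\mathcal U\ge\langle(u-2)_+\rangle-2$, and hence (24) with $4$ in place of $M$.

**Second inequality: the short range.** Let $\psi=\beta v+\chi$, where $\beta$ is real and $\chi$ is even, continuous and compactly supported. Suppose that $\psi[n_*]>1$. We claim that for all sufficiently small $\varepsilon$, and all $n$,

$$
\langle U_\varepsilon\rangle\ge0,\qquad U_\varepsilon=(u-\varepsilon)_+-A_*v+\varepsilon\psi.\tag{27}
$$

It suffices to prove $U_\varepsilon[\nu]\ge0$ for compactly supported $\nu\ge0$ of finite Coulomb energy. Indeed, we can then restrict $n$ to large discs and divide by their area. Write $|\nu|$ for the mass of $\nu$.

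*Bounded pieces.* Fix $D$ and put $c=(\psi[n_*]-1)/2$. For small $\varepsilon$,

$$
U_\varepsilon[\nu]\ge c\,\varepsilon|\nu|^2\quad\text{whenever }\operatorname{diam}\operatorname{supp}\nu\le D.\tag{28}
$$

Otherwise there are $\varepsilon_j\to0$ and probability measures $\nu_j$ in a fixed disc such that

$$
0\le W_{A_*}[\nu_j]<\varepsilon_j\big(1+c-\psi[\nu_j]\big).
$$

Since $v=o(u)$ at the origin, the energies $u[\nu_j]$ are bounded. For the same reason, $\psi[\nu_j]\to\psi[\nu]$ along a subsequence converging weakly to some $\nu$. By lower semicontinuity, $W_{A_*}[\nu]=0$. Result 1 shows that $\nu$ is a translate of $n_*$. The right side above is then eventually negative, which is impossible. This proves (28).

*Cutting off a piece.* There are constants $r_0,C_1$, independent of $\varepsilon\le1$, such that

$$
U_\varepsilon\ge-C_1\ \ (r\le r_0),\qquad
U_\varepsilon\ge\frac1{4r}\ \ \Big(r_0<r\le\frac1{2\varepsilon}\Big),\qquad
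U_\varepsilon\ge-C_1e^{-r}\ \ (r>r_0).
$$

Centre the coordinates at a closed disc of radius $r_0$ with the greatest $\nu$-mass, and normalize that mass to one. Let $a_j$ be the mass in the ring $(j-1)r_0<r\le jr_0$. Then $a_j\le Cj$. Fix an integer $P$, assume $(P+1)r_0\le1/(2\varepsilon)$, and put $t_j=\sum_{l=j}^Pa_l/l$.

Cut $\nu$ along the circle of radius $jr_0$, where $2\le j<P$. Consider the pairs across the cut at distance at most $1/(2\varepsilon)$. Those with negative energy lie in rings $j$ and $j+1$. The central disc repels every ring from $j+1$ to $P$. The total energy of these pairs is therefore at least

$$
-C_1a_ja_{j+1}+\frac{t_{j+1}}{8r_0}.\tag{29}
$$

We show that (29) is nonnegative for some $j$, if $P$ is large enough in terms of $r_0$ and $C_1$ only.

Suppose not. Then $a_ja_{j+1}>c_1t_{j+1}$ for $2\le j<P$, where $c_1=1/(8r_0C_1)$. Taking $j=2$ bounds $t_3$ independently of $P$. Since $t_{j+1}\ge a_{j+1}/(j+1)$, we also have $a_j>c_1/(j+1)$. Hence

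$$
t_j-t_{j+2}\ge\frac{a_j+a_{j+1}}{j+1}\ge\max\Big\{\frac{2\sqrt{c_1t_{j+2}}}{j+1},\ \frac{c_1}{(j+1)^2}\Big\}.
$$

Averaging the last two quantities gives

$$
\sqrt{t_j}\ge\sqrt{t_{j+2}}+\frac{\sqrt{c_1}}{2(j+1)}.
$$

Summing over odd $j\geq3$ makes $\sqrt{t_3}$ at least a constant times $\ln P$. This is a contradiction for large $P$.

Let $\nu'$ be the part of $\nu$ inside a circle for which (29) is nonnegative. Every disc of radius $r_0$ has mass at most $1\le|\nu'|$. So the pairs across the cut at distances above $1/(2\varepsilon)$ contribute at least $-Ce^{-1/(4\varepsilon)}|\nu'|^2$. Using (28) with $D=2Pr_0$, we obtain for small $\varepsilon$

$$
U_\varepsilon[\nu]\ge U_\varepsilon[\nu-\nu']+\big(c\varepsilon-2Ce^{-1/(4\varepsilon)}\big)|\nu'|^2\ge U_\varepsilon[\nu-\nu'].
$$

Repeat the procedure with $\nu-\nu'$. The successive centres are more than $r_0$ apart and stay in a bounded set. The measure is therefore exhausted after finitely many steps, and (27) follows.

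**The energy and the cluster population.** Combining (19), (24) and (27), we get for small $\varepsilon$

$$
\mathcal E_A\ge\delta\langle v\rangle-\varepsilon\langle\psi\rangle-\frac{M^2}{4\varepsilon}.\tag{30}
$$

Take $\psi=(1+\eta)v/v_*$ with $\eta>0$, and $\varepsilon=\delta v_*/(1+\eta)$. The first two terms cancel. Since $\eta$ is arbitrary, the bound (23) is asymptotically exact. The energy (19) is nonincreasing in $A$, so its infimum is finite for every $A<A_*$.

Now take any family of states with $\mathcal E_A/\inf\mathcal E_A\to1$ as $\delta\downarrow0$. Put $y=\langle v\rangle/(v_*X_\delta)$. Set $\varepsilon=t\delta v_*$ in (30), with $t>0$ fixed, and divide by $\delta v_*X_\delta$. This gives

$$
y-t\frac{\langle\psi\rangle}{X_\delta}\le\frac1t-1+o(1).\tag{31}
$$

Use the same $\psi$ as before and let $\eta\downarrow0$ after $\delta\downarrow0$. We find $\limsup y\le1/t$ for $t<1$, and $\liminf y\ge1/t$ for $t>1$. Thus $y\to1$.

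Finally, take $t=1$ and

$$
\psi=(1+\eta)\frac v{v_*}\pm\Big(\chi-\chi[n_*]\frac v{v_*}\Big),
$$

so that $\psi[n_*]=1+\eta$. Then (31) gives $\limsup|\langle\chi\rangle/X_\delta-\chi[n_*]|\le\eta$ for every $\eta>0$.

**Result 2.** *The infimum of $\mathcal E_A$ is zero for $A\le2$, finite and negative for $2<A<A_*$, and $-\infty$ for $A\ge A_*$. As $A\uparrow A_*$,*

$$
\inf\mathcal E_A=-\frac{M^2}{4v_*(A_*-A)}(1+o(1)).\tag{32}
$$

*A triangular array of critical clusters attains this value to leading order. Every family of states that does so satisfies $\langle\chi\rangle/X_\delta\to\chi[n_*]$ for all even, continuous, compactly supported $\chi$.*

The support of $n_*$ has diameter less than 3. We may thus bound the indicator of a disc of any fixed radius $r\ge3$ above and below by functions $\chi$ with $\chi[n_*]=1$. Restore the units, with mean density $\bar n$. The mean number of electrons within distance $r/\kappa$ of an electron is then

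$$
\Gamma=\frac{\bar n}{\kappa^2}\Big[\frac{M}{2v_*(A_*-A)}\Big]^2(1+o(1)),\tag{33}
$$

independently of $r$. This is the mean population of the cluster containing a randomly chosen electron. Unlike the estimate in [1], it requires no assumed concentration inside the cluster.

Only the sharp constant and the limits derived from (31) depend on [14]. The three ranges of $A$ do not. Without [14], the coefficient $M^2$ in (32) is still confined between $3.921^2$ and $4^2$.

### 4.3. *Temperature of the transition to the cluster state*

Return to the $N$-particle Hamiltonian (1), in a square of area $S$ without a background. Put

$$
Z=\int e^{-\mathcal H/T}dx_1\cdots dx_N,\qquad T=\frac{\tau N}{\ln S},\qquad b=-\tfrac12\inf_nW_A[n]=-\tfrac\pi2m(A).
$$

We fix $\tau>0$ and let $N\to\infty$ and $S\to\infty$ at arbitrary relative rates.

For any probability density $p$ in the square, Jensen's inequality gives

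$$
\ln Z\ge-N\int p\ln p-\frac{N(N-1)}{2T}W_A[p].
$$

The uniform density has $W_A[p]\le CS^{-1/2}$. The density (18) is bounded by $C\ln(2R/r)$, so it has finite entropy. These two choices give

$$
Z\ge S^{N[\max(1,\,b/\tau)-o(1)]}.\tag{34}
$$

For the upper bound, apply (8) to the empirical measures of any sequence of configurations. Use the continuous kernel $\min(W_A,B)$, whose diagonal terms contribute $B/N$, and then let $B\to\infty$. Along the subsequence,

$$
\liminf\frac{\mathcal H}{N^2}\ge\frac12\sum_lW_A[\nu_l]\ge-b\sum_l\alpha_l^2\ge-b\,\alpha_1.\tag{35}
$$

Let $\omega$ be the largest fraction of the electrons lying in a disc of radius $\ln S$. This radius diverges, so $\alpha_1\le\liminf\omega$. Hence $\mathcal H/N^2\ge-b\omega-o(1)$, uniformly over configurations.

For a given $\omega$, choose the electrons in that disc and the position of one of them. The volume of the corresponding configurations is at most

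$$
2^N\,S\,(4\pi\ln^2S)^N\,S^{N(1-\omega)}=S^{N(1-\omega+o(1))}.
$$

Their contribution to $Z$ is therefore at most

$$
S^{N(1-\omega+b\omega/\tau+o(1))}.\tag{36}
$$

There are at most $N$ values of $\omega$, and the exponent is linear in $\omega$. Thus (34) is asymptotically exact. If $\tau>b$, comparison of (36) with (34) shows that $\omega\to0$ in probability.

If $\tau<b$, fix $0<\eta<b$ and consider the configurations with $\mathcal H/N^2\ge-b+\eta$. For them, the exponent in (36) improves to

$$
1-\omega+\frac{\min(b\omega,\,b-\eta)}\tau\le\frac b\tau-\eta\Big(\frac1\tau-\frac1b\Big).
$$

Their probability tends to zero, so $\mathcal H/N^2\to-b$ in probability. Along any sequence of configurations with this limit, (35) forces a single profile of mass one that minimizes $W_A$. By Result 1, it is a translate of $n_A$.

**Result 3.** *In the limit above, $\ln Z/(N\ln S)\to\max(1,b/\tau)$. For $\tau>b$, the largest fraction of electrons in a disc of radius $\ln S$ tends to zero in probability. For $\tau<b$, the empirical distribution of the electrons, suitably translated, converges weakly in probability to $n_A$.*

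Thus for $A>A_*$ there is a first-order transition from a gas to a single cluster containing all but a vanishing fraction of the electrons. In physical units, its temperature is to leading order

$$
k_{\rm B}T_c=\frac{Ne^2\kappa\,b(A)}{\ln(\kappa^2S)}.\tag{37}
$$

For helium, $e^2\kappa/k_{\rm B}\approx0.033$ K. For $A\le A_*$ we have $b=0$, and no such transition occurs at any $\tau>0$.

## 5. Conclusion

For electrons on helium, the three characteristics estimated in [1] have been derived from the pair potential without a trial shape. The radius and profile are given by (16) and (18), the mean population by (33), and the transition temperature by (37).

The key fact is the identity $(1+k^2)\hat w=|k|$. It forces the projected minimizer to have connected support. A bound on the length of that support then reduces the nonconvex problem to a positive integral operator.

Some questions remain open. For $2<A<A_*$ we have not shown that ground states are exact triangular lattices of equal clusters. We have determined their energy and local pair correlations only as $A\uparrow A_*$. Large surface slopes and the detachment of charged bubbles lie outside the model (1). The other two systems of [1] have not been treated here.

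## References

[1] V. Krasnoholovets and B. Lev, *Systems of particles with interaction and the cluster formation in condensed matter*, arXiv preprint (2002).

[2] L. P. Gor'kov and D. M. Chernikova, JETP Lett. **18**, 68 (1973).

[3] W. Ebner and P. Leiderer, *Development of the dimple instability on liquid ⁴He*, Phys. Lett. A **80**, 277 (1980).

[4] P. Leiderer, W. Ebner and V. B. Shikin, *Macroscopic electron dimples on the surface of liquid helium*, Surf. Sci. **113**, 405 (1982).

[5] V. I. Mel'nikov and S. V. Meshkov, *Hexagonal restructuring of the charged surface of liquid helium*, Sov. Phys. JETP **55**, 1099 (1982).

[6] V. B. Shikin, Phys. Usp. **54**, 1203 (2011).

[7] B. I. Lev et al., *The statistical description of the electron system on the liquid helium surface*, arXiv:1308.3852.

[8] O. Lopes, Commun. Pure Appl. Anal. **18**, 2265 (2019).

[9] J. A. Carrillo and R. Shu, *From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials*, Calc. Var. PDE **62** (2023).

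[10] J. A. Carrillo and R. Shu, *Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D*, Comm. Pure Appl. Math. **77** (2024).

[11] J. Lu and F. Otto, Comm. Pure Appl. Math. **67**, 1605 (2014); R. L. Frank, R. Killip and P. T. Nam, Lett. Math. Phys. **106**, 1033 (2016).

[12] C. B. Muratov, *Crystallization in the two-dimensional liquid drop model*, arXiv:2612.33577.

[13] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[14] OpenAI, *Universal optimality of the triangular lattice*, preprint, github.com/openai/math (September 2026). For equal Coulomb charges see also C. B. Muratov and T. M. Simon, *Wigner crystallization in the plane*, arXiv:2612.00414.

[15] P.-H. Chavanis, *Phase transitions in self-gravitating systems*, Int. J. Mod. Phys. B **20**, 3113 (2006).

[16] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Chapter 5.

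[17] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[18] C. Mukherjee and S. R. S. Varadhan, *Brownian occupation measures, compactness and large deviations*, Ann. Probab. **44**, 3934 (2016).

[19] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
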